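\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Linear congruences for $f(q)$]{A Complete Classification of the Linear Congruences for Ramanujan's $f(q)$ Modulo Primes}
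\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(q)=\sum a(n)q^n$ be Ramanujan's third order mock theta function and let $\ell\geq5$ be prime. Andersen showed that a congruence $a(mn+t)\equiv0\pmod\ell$ requires $\ell\mid m$ and $\leg{1-24t}{\ell}\neq1$. We give a necessary and sufficient condition, valid for all $\ell$, $m$ and $t$, in terms of one explicit Hecke operator. We show that every congruence has $m\gg\ell^{37/13}$. If $\ell\mid24t-1$, then $m>2\ell^3$, and the Hurwitz class numbers satisfy the corresponding congruence. For $\ell=5$ and $7$ we list all congruences in closed form. The smallest progression modulus that occurs is $m=875$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The first of the third order mock theta functions that Ramanujan sent to Hardy in 1920 is
\[
f(q)=\sum_{n=0}^\infty a(n)q^n:=1+\sum_{n=1}^\infty\frac{q^{n^2}}{(1+q)^2(1+q^2)^2\cdots(1+q^n)^2}.
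\]
The coefficient $a(n)$ is the number of partitions of $n$ with even rank minus the number with odd rank. Its arithmetic has largely been studied by analogy with the partition function $p(n)$. We are concerned with linear congruences
\begin{equation}\label{eq:cong}
a(mn+t)\equiv0\pmod\ell\qquad\text{for all }n\geq0,
\end{equation}
where $\ell$ is prime and $0\leq t<m$.

Ono \cite{Ono} found linear congruences for $p(n)$ modulo every prime $\ell\geq5$, and Radu \cite{Radu1,Radu2} restricted the progressions on which they can occur. For $f(q)$ there are none modulo $2$ or $3$ \cite{Radu1,AK}, and there are infinitely many modulo each $\ell\geq5$ \cite{AFFG}. Andersen \cite[Theorem 1.1]{An} proved that for $\ell\geq5$, \eqref{eq:cong} implies
\begin{equation}\label{eq:andersen}
\ell\mid m\qquad\text{and}\qquad\leg{1-24t}{\ell}\neq1.
\end{equation}

These conditions are far from sufficient. Garthwaite and Jameson \cite{GJ} exclude further progressions by testing individual coefficients. Wang \cite{Wang} has recently shown that $m\neq\ell$, and has studied $m=m_0\ell$ with $m_0$ fixed and $\ell$ large. For cusp forms of half-integral weight, Raum \cite{Raum} showed that congruences come either from Hecke eigenvalues or from progressions of cube-free modulus. Ahlgren, Beckwith and Raum \cite{ABR} proved scarcity results for congruences of the second kind for $p(n)$.

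Here we determine exactly when \eqref{eq:cong} holds. From now on $\ell\geq5$. Put
\[
F=\sum A(n)q^n:=q^{-1}f(q^{24}),\qquad\psi:=\leg{-12}{\cdot}.
\]
For primes $p\geq5$ we normalize the Hecke operator by
\[
\Big(\sum b(n)q^n\Big)\Big|\cH_p:=\sum\Big(\psi(p)\,p\,b(p^2n)+\leg{-n}{p}b(n)+\psi(p)\,b(n/p^2)\Big)q^n.
\]
We define $\cH_n$ for $(n,6)=1$ by multiplicativity and $\cH_{p^{e+1}}=\cH_p\cH_{p^e}-p\cH_{p^{e-1}}$, where $\cH_1=1$ and $\cH_{p^{-1}}=0$. To $(\ell,m,t)$ we attach
\[
D:=1-24t,\qquad v:=\ord_\ell\gcd(m,D),\qquad
r:=\prod_{\substack{p\neq\ell\\ \ord_pD<\ord_pm}}p^{\lfloor(\ord_pD)/2\rfloor}.
\]
Thus $(r,6\ell)=1$, $r^2\mid D$, and $r^2\prod_{p\mid r}p$ divides $m$. With $\chi:=\leg{D/r^2}{\cdot}$ and $\sigma(n):=\sum_{d\mid n}d$, set
\[
\cT:=\sum_{d\mid r}\mu(d)\chi(d)\cH_{r/d},\qquad
\lambda:=\sum_{d\mid r}\mu(d)\chi(d)\sigma(r/d).
\]
Finally, let
\[
F_0:=\sum_{\leg{-n}{\ell}=-1}A(n)q^n,\qquad F_v:=\sum_{\ell^v\mid n}A(n)q^n\quad(v\geq1).
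\]

\begin{thm}\label{thm:main}
Let $\ell\geq5$ be prime. The congruence \eqref{eq:cong} holds if and only if
\[
\ell\mid m,\qquad\leg{1-24t}{\ell}\neq1,\qquad\text{and}\qquad F_v\,|\,\cT\equiv0\pmod\ell.
\]
\end{thm}

The last condition can be decided from $\lambda$ and about $\ell/4$ coefficients of $F_v|\cT$; see the end of Section~\ref{sec:main}. It forces $m$ and $24t-1$ to share a large square factor. Let $H(n)$ denote the Hurwitz class number.

\begin{thm}\label{thm:size}
Suppose that \eqref{eq:cong} holds for a prime $\ell\geq5$.
\begin{enumerate}
\item If $\ell\mid24t-1$, then $\ell\mid\lambda$. Consequently $r>2\ell/3$, $m>2\ell^3$, and
\[
H\big(24(mn+t)-1\big)\equiv0\pmod\ell\qquad\text{for all }n\geq0.
\]
\item If $\ell\nmid24t-1$, then $r>1$ and $r\gg\ell^{12/13}$.
\end{enumerate}
In both cases $m\gg\ell^{37/13}$. The implied constants are absolute.
\end{thm}

For the two smallest primes the classification has a closed form.

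\begin{thm}\label{thm:57}
Let $\ell=5$ or $7$. Let $E/\Q$ be an elliptic curve of conductor $30$ or $21$, respectively, with $L$-series $\sum a_E(n)n^{-s}$. Then \eqref{eq:cong} holds if and only if $\ell\mid m$ and one of the following is true:
\begin{enumerate}
\item $\ell\mid D$ and $\sum_{d\mid r}\mu(d)\chi(d)\sigma(r/d)\equiv0\pmod\ell$;
\item $\leg D\ell=-1$ and $\sum_{d\mid r}\mu(d)\chi(d)a_E(r/d)\equiv0\pmod\ell$.
\end{enumerate}
\end{thm}

\begin{example}
For $\ell=7$, $r=5$ and $\chi(5)=-1$ we have $\lambda=7$. This gives
\begin{equation}\label{eq:875}
a(875n+299)\equiv a(875n+649)\equiv0\pmod7.
\end{equation}
Since $875<3\cdot7^3$, the constant $2$ in Theorem~\ref{thm:size}(1) cannot be replaced by $3$.
\end{example}

\begin{example}
For $\ell=5$ we have $a_E(7)=-4$. Taking $m=5\cdot7^3$ and $D=-47\cdot7^2$, so that $\chi(7)=1$, we obtain
\[
a(1715n+96)\equiv0\pmod5.
\]
\end{example}

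Since $r>1$, every congruence has $\ell p^3\mid m$ for some prime $p\nmid6\ell$. If $m<1375$, this leaves only $\ell=7$, $r=5$ and $m=875$. In that case $a_E(5)=-2$, so (2) of Theorem~\ref{thm:57} fails, and we obtain the following.

\begin{cor}
The two congruences \eqref{eq:875} are the only congruences \eqref{eq:cong}, modulo any prime, with $m<1375$.
\end{cor}

We do not expect the exponent $12/13$ to be optimal, and the constant attached to it is ineffective. Under the generalized Riemann hypothesis our proof gives $1-\varepsilon$. Proposition~\ref{prop:hecke} also gives a necessary and sufficient condition modulo every power of $\ell$ when $\ell\not\equiv23\pmod{24}$. For higher powers of the remaining primes, its necessary and its sufficient condition differ on one square class of exponents.

\section{Preliminaries}

Let $q=e^{2\pi iz}$ and $\Theta=q\,d/dq$. We use the usual operators $U_d$ and $V_d$ on $q$-series, and abbreviate $U=U_\ell$ and $V=V_\ell$. For $g=\sum b(n)q^n$ we write $g^{\pm}$ for the part of $g$ with $\leg{-n}\ell=\pm1$, and $[q^n]\,g$ for $b(n)$.

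Suppose that $(k,6)=1$ and that $p^2\nmid n$ for each prime $p\mid k$. Then
\begin{equation}\label{eq:rec}
[q^n]\;g\,\Big|\sum_{d\mid k}\mu(d)\leg{-n}d\cH_{k/d}=\psi(k)\,k\,b(k^2n).
\end{equation}
It is enough to check this for $k=p^e$. The functionals $x_e(g)=(\psi(p)p)^e\,b(p^{2e}n)$ satisfy $x_0\circ\cH_p=x_1+\leg{-n}px_0$ and $x_e\circ\cH_p=x_{e+1}+px_{e-1}$ for $e\geq1$, so \eqref{eq:rec} follows by induction.

By \cite{Zw,BrO}, $F$ is the holomorphic part of a harmonic Maass form of weight $1/2$ on $\Gamma_0(144)$ with character $\leg{12}\cdot$. The non-holomorphic part is a constant multiple of
\[
\sum_{k\geq1}\psi(k)\,\Gamma\big(\tfrac12,4\pi k^2\operatorname{Im}z\big)q^{-k^2}.
\]
The operator $\cH_p=\psi(p)pT(p^2)$ multiplies this series by $p+1$. Hence $F|(\cH_n-\sigma(n))$ and $F|(\cT-\lambda)$ are weakly holomorphic.

The completion of $F(z/24)$ has a multiplier $\nu$ on $\Gamma_0(2)$ with $\nu^{24}=1$. It is one component of a vector-valued form for $\SL_2(\Z)$, on which the Hecke operators also act \cite[\S7 and \S8.2]{BO}. The other two components have holomorphic parts $2q^{1/3}\omega(\pm q^{1/2})$, where $\omega$ is Watson's mock theta function. So if $G$ is a weakly holomorphic linear combination of the $F|\cH_n$, then $G(z/24)$ has multiplier $\nu$, and its expansion at the cusp $0$ is a power series in $q^{1/6}$ without constant term.

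The next lemma is Radu's square class principle, in the form proved for $f(q)$ by Andersen.

\begin{lem}\label{lem:radu}
If $a(mn+t)\equiv0\pmod{\ell^j}$ for all $n\geq 0$, then $A(n)\equiv0\pmod{\ell^j}$ for every positive $n\equiv-u^2D\pmod{24m}$ with $(u,6m)=1$.
\end{lem}

\begin{proof}
If $\leg Dp=-1$ for some prime $p\mid m$, this is \cite[Lemma 3.3]{An}. The proof there compares valuations, so it applies to every $j$. In general, given $n$, choose a prime $p\nmid6m$ with $\leg{-n}p=-1$, and apply this case to the subprogression on which the exponent of $F$ is congruent to $n$ modulo $p$.
\end{proof}

Fix a prime of $\overline\Q$ above $\ell$. A \emph{form mod $\ell$} is the reduction of a weakly holomorphic modular form of weight in $\frac12\Z$, of level prime to $\ell$, with $\ell$-integral algebraic coefficients. We recall some standard facts. They pass from integral to half-integral weight on multiplying by a power of $\eta$.

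By the $q$-expansion principle \cite[VII, 3.12]{DR}, the slash action of $\SL_2(\Z)$, or of its metaplectic cover, descends to forms mod $\ell$. Levels and characters of such forms refer to this action. A form mod $\ell$ is \emph{holomorphic} if none of its translates has a negative exponent. Holomorphic forms of integral weight $k\geq2$ on a congruence subgroup of $\Gamma_1(N)$, $N\geq5$, of level prime to $\ell$, lift to characteristic zero \cite[\S1.7]{Katz1}. A form on $\Gamma_0(N\ell^a)$ with $\ell$-integral coefficients and character modulo $N$ is an $\ell$-adic form of tame level $N$, so it reduces to a form mod $\ell$ of level $N$ (see \cite[\S3]{Katz1} and \cite[Th\'eor\`eme 5.4]{Se2}).

Let $w(g)$ be the least weight of $g$, with $w(0)=-\infty$. All weights of a nonzero $g$ are congruent modulo $\ell-1$, and $w(g^\ell)=\ell w(g)$. By \cite{Katz2}, applied to $g\eta^{\ell i}$ for suitable $i$, the operator $\Theta$ commutes with the slash action and raises weights by $\ell+1$, and for $g\neq0$,
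\begin{equation}\label{eq:theta}
w(\Theta g)=w(g)+\ell+1\ \text{ if }\ell\nmid2w(g),\qquad w(\Theta g)\leq w(g)+2\ \text{ otherwise}.
\end{equation}
If $g$ has coefficients in $\F_\ell$, then $g|U$ and $g^\pm$ are forms mod $\ell$, and
\begin{equation}\label{eq:U}
(g|U)^\ell=g-\Theta^{\ell-1}g,\qquad2g^\pm=\Theta^{\ell-1}g\pm(-\Theta)^{(\ell-1)/2}g.
\end{equation}

Let $\cV$ be the set of forms mod $\ell$ of half-integral weight, $g\in\F_\ell((q))$, with two properties: $g(z/24)$ has multiplier $\nu$ or $\nu^\ell$ on $\Gamma_0(2)$, and its expansion at $0$ is a power series in $q^{1/6}$ without constant term. By \eqref{eq:U}, $\cV$ is stable under $\Theta$, $U$ and $g\mapsto g^\pm$. The last map and $U^2$ preserve both the multiplier and the weight modulo $\ell-1$. The cusp $0$ has width $2$, so the valence formula gives $n/24+1/3\leq w(g)/4$ for the leading exponent $n$ of a nonzero $g\in\cV$. That is,
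\begin{equation}\label{eq:valence}
n\leq6w(g)-8.
\end{equation}

\begin{lem}\label{lem:Uv}
Let $g\in\cV$ have weight $1/2$ and let $i\geq1$. Then $g|U^i$ is a form of weight $\ell/2$ if $i$ is odd, and of weight $\ell-1/2$ if $i$ is even.
\end{lem}

\begin{proof}
Let $h\in\cV$ with $h|U\neq0$. By \eqref{eq:U} we have $\ell w(h|U)\leq w(h)+\ell^2-1$ and $w(h|U)\equiv w(h)+\frac{\ell-1}2\pmod{\ell-1}$. In particular $w(h)\leq\ell-1/2$ implies $w(h|U)<\ell+1$. The lemma follows by induction on $i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The \emph{primitive classes} at an odd prime $Q$ are the four sets
\[
\Big\{Q^in:\leg nQ=\epsilon\Big\},\qquad i\in\{0,1\},\quad\epsilon=\pm1.
\]
A nonzero integer is \emph{generic for $N$} if some prime not dividing $\ell N$ divides it to an odd power. The first of our three propositions is proved in Section~\ref{sec:TW}.

\begin{prop}\label{prop:nonvan}
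Let $G=\sum b(n)q^n$ be a form mod $\ell$ of half-integral weight on $\Gamma_0(N)$ with character, where $12\mid N$ and $\ell\nmid N$. Suppose that $b(n_0)\neq0$ for some $n_0$ which is generic for $N$. Prescribe a primitive class at each of finitely many primes not dividing $\ell N$. Then the integers $n$ which lie in all of these classes and have $b(n)\neq0$ represent infinitely many square classes.
\end{prop}

Let $\cC$ be the set of integers congruent modulo $\ell^{\ord_\ell m}$ to $-u^2D$ for some $u$ prime to $\ell$.

\begin{prop}\label{prop:hecke}
If $a(mn+t)\equiv0\pmod{\ell^j}$ for all $n\geq0$, then $\ell^j$ divides $[q^n]\,F|\cT$ for every $n\in\cC$ which is not $\ell$ times a square. Conversely, the congruence holds if $\ell^j$ divides $[q^n]\,F|\cT$ for every $n\in\cC$.
\end{prop}

All exponents of $F|\cT$ are $23$ modulo $24$, so the exception arises only when $\ell\equiv23\pmod{24}$. The third proposition removes it modulo $\ell$.

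\begin{prop}\label{prop:ell}
Let $v\geq1$, let $\epsilon$ be a sign, and let $h$ be the reduction of $F|\cT|U^v$. Suppose either that $h^\epsilon=0$, or that $v$ is odd, $\ell\geq7$ and $h^\epsilon$ is supported on squares. Then $h=0$ and $\ell\mid\lambda$.
\end{prop}

We first deduce Theorem~\ref{thm:main}. Its conditions are sufficient by Proposition~\ref{prop:hecke}. Conversely, \eqref{eq:cong} implies \eqref{eq:andersen}. If $v=0$, then $\cC=\{n:\leg{-n}\ell=-1\}$, and Proposition~\ref{prop:hecke} gives $F_0|\cT\equiv0$. If $v\geq1$, then $\cC$ contains $\{\ell^vn:\leg{-n}\ell=\epsilon\}$ for some $\epsilon$. Proposition~\ref{prop:hecke} then supplies the hypothesis of Proposition~\ref{prop:ell}, so $F_v|\cT\equiv0$.

\begin{proof}[Proof of Proposition~\ref{prop:hecke}]
Every integer congruent to $-D$ modulo $24m$ has the form $r^2n$, where $n\in\cC$ and where $p^2\nmid n$ and $\leg{-n}p=\chi(p)$ for all $p\mid r$. So the converse follows from \eqref{eq:rec}.

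Now assume the congruence. Let $\mathcal P$ be the set of primes $p\mid m$ with $p\nmid6\ell$. Let $I$ be the set of $X\in\Z[\cH_p:p\in\mathcal P]$ such that $\ell^j$ divides $[q^n]\,F|X$ for all $n\in\cC$ which are generic for $6$. This is an ideal containing $\ell^j$.

For each $p\in\mathcal P$ choose $e_p\geq0$ and a primitive class $\cC_p$ such that each element of $p^{2e_p}\cC_p$ is congruent modulo $p^{\ord_pm}$ to $-D$ times the square of a unit. Let $\epsilon_p$ be the value of $\leg{-n}p$ on $\cC_p$, and put
\[
X=\prod_{p\in\mathcal P}\big(\cH_{p^{e_p}}-\epsilon_p\cH_{p^{e_p-1}}\big).
\]
Any two integers which are $23$ modulo $24$ differ by a square factor in $\Z_2^\times\times\Z_3^\times$. So Lemma~\ref{lem:radu} and \eqref{eq:rec} show that
\begin{equation}\label{eq:X}
[q^n]\,F|X\equiv0\pmod{\ell^j}\qquad\text{for all positive }n\in\cC\cap\bigcap_p\cC_p.
\end{equation}

We claim that $X\in I$. If not, let $n_0\in\cC$ be a generic exponent at which the divisibility fails. Choose a prime $p'\nmid6m$ with
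\[
\leg{-1}{p'}=\leg\ell{p'}=1,\qquad\leg{n_0}{p'}=-1.
\]
Let $G$ be the part of $F|X$ with $n\in\cC$ and $\leg n{p'}=-1$. This sieve removes the non-holomorphic part, so $G$ is weakly holomorphic on some $\Gamma_0(144p'^2\ell^a)$, with character $\leg{12}\cdot$. Let $\ell^i$ be the largest power of $\ell$ dividing $G$, so that $i<j$. Then $G/\ell^i$ reduces to a nonzero form mod $\ell$ of level $576p'^2$. Its exponents are prime to $6p'$ and are not of the form $\pm k^2$ or $\pm\ell k^2$, so they are generic. Proposition~\ref{prop:nonvan} now contradicts \eqref{eq:X}, which proves the claim.

If $\ord_pD<\ord_pm$, then the factor of $X$ at $p$ is the factor of $\cT$ at $p$. For the other $p\in\mathcal P$ we may take the factor to be $\cH_{p^e}$ for any large $e$. By the recursion, $\cH_{p^e}$ and $\cH_{p^{e+1}}$ generate the unit ideal modulo $\ell^j$. Removing these primes one at a time, we find that $\cT\in I$.

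Finally, the negative exponents of $F|\cT$ have the form $-k^2$ with $k\mid r$, and these lie outside $\cC$ by \eqref{eq:andersen}. A positive exponent which is not generic for $6$ is $\ell$ times a square.
\end{proof}

The next proof uses theta cycles in the manner of \cite{KO,AB}. Since $F$ is not modular, we work through
\[
K:=F|(\cH_\ell-\ell-1)\bmod\ell,
\]
which lies in $\cV$ and has weight $1/2$. With $s=\psi(\ell)$, the definition of $\cH_\ell$ gives
\begin{equation}\label{eq:K}
K=-2F^--F|U|V+sF|V^2,\qquad\Theta K=-2\Theta F^-,\qquad K|U=sF|V-F|U.
\end{equation}
For $\ell=5$ and $7$ the last combination was studied in \cite{CCG}.

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
All series are taken modulo $\ell$. Note that $h$ has only positive exponents. Write $F|\cT=\lambda F+F|(\cT-\lambda)$ and apply \eqref{eq:K} repeatedly. By Lemma~\ref{lem:Uv} there is a $W\in\cV$ such that
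\begin{equation}\label{eq:hW}
h=\begin{cases}
\pm\lambda F|V+W,&W\text{ of weight }\ell/2,\quad v\text{ odd},\\
\pm\lambda F+W,&W\text{ of weight }\ell-\frac12,\quad v\text{ even}.
\end{cases}
\end{equation}
It suffices to prove that $W=0$. Indeed, $F$ has a pole and $h$ does not, so this gives $\lambda=0$ and $h=0$.

\emph{Odd $v$.} Let $g$ be any form mod $\ell$ which is supported on exponents prime to $\ell$ and has $w(g)=\ell/2+2$. By \eqref{eq:theta} we have $w(\Theta^ig)=w(g)+i(\ell+1)$ for $i\leq(\ell-1)/2$. Since $2g^\pm=g\pm(-\Theta)^{(\ell-1)/2}g$, it follows that
\begin{equation}\label{eq:both}
g^+\neq0\quad\text{and}\quad g^-\neq0.
\end{equation}

Now take $g=\Theta h=\Theta W$. This is a holomorphic element of $\cV$ of weight $\ell/2+2$. Suppose that $g\neq0$. The next lower weight is $3-\ell/2\leq1/2$, so \eqref{eq:valence} gives $w(g)=\ell/2+2$, and \eqref{eq:both} holds. We must then be in the case where $\ell\geq7$ and $g^\epsilon$ is supported on squares.

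For a prime $p\nmid6\ell$, let $g_p$ be the part of $g$ with $\leg np=-1$. It is holomorphic of weight $\ell/2+2$, and $g_p^\epsilon=0$. Nonzero holomorphic forms cannot have negative weight, so \eqref{eq:both} forces $g_p=0$. As $p$ is arbitrary, $g$ is supported on squares. This contradicts \eqref{eq:both}.

Therefore $\Theta W=0$. So $W=(W|U)^\ell$ and $w(W|U)\leq1/2$. The exponents of $W|U$ are at least $-1$ by \eqref{eq:hW}, so \eqref{eq:valence} gives $W=0$.

\emph{Even $v$.} We show below that $h^+=0$ implies $\lambda=0$. Granting this, \eqref{eq:K} and \eqref{eq:hW} show that for either sign $\epsilon$, the form
\[
2\Theta W^\epsilon=\Theta W\pm\Theta^{(\ell+1)/2}W
\]
is a multiple of $\Theta K$, which has weight $\ell+3/2$. If $w(W)=\ell-1/2$, then \eqref{eq:theta} gives $w(\Theta^iW)=\ell-\frac12+i(\ell+1)$ for $i\leq(\ell+1)/2$, a contradiction. So $w(W)\leq1/2$. The exponents of $W$ are at least $-1$, and \eqref{eq:valence} gives $W=0$.

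It remains to exclude the case $h^+=0$, $\lambda\neq0$. As in \cite{BRR}, we compare the Chebotarev theorem with a restricted divisor sum. In this case $F^+=\mp W^+/\lambda$ and $F^-=-K^-/2$, so \eqref{eq:K} gives
\[
F-sF|V^2=F^+-F^--K\in\cV.
\]
Write $F\,\eta(24z)=\sum_{n\geq0}c(n)q^{24n}$. Multiply the last display by $\eta(24z)$ and apply $U^2$. Since $\eta(24z)|U^2=\pm\eta(24z)$, we find that for a fixed sign,
\[
\sum_{n\geq0}\big(c(\ell^2n)\pm c(n)\big)q^n
\]
is a form mod $\ell$ of integral weight. It has a multiplier on $\Gamma_0(2)$ and has no pole at $\infty$ or $0$, so it is holomorphic. By \cite[\S6.4]{Se2}, $T_p$ acts on it as $2$ for all primes $p$ which split completely in a certain number field. We may assume that this field contains $\sqrt{-1}$. Hence $c(\ell^2pp')\pm c(pp')$ is constant modulo $\ell$ as $p\neq p'$ range over these primes.

On the other hand, Watson's identity \cite{Wat}
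\[
f(q)\prod_{n\geq1}(1-q^n)=1+4\sum_{d\geq1}\frac{(-1)^dq^{d(3d+1)/2}}{1+q^d}
\]
shows that for $n\geq1$,
\[
c(n)=4\sum_{\substack{de=2n,\ e>3d\\ e-d\text{ odd}}}(-1)^{(e-d-1)/2}.
\]
For large $p\equiv p'\equiv1\pmod4$, it follows that $c(\ell^2pp')\pm c(pp')$ is a step function of $p/p'$ with finitely many jumps. At $p/p'=2\ell^2/3$ exactly one term changes, namely $(d,e)=(p,2\ell^2p')$, so the jump there is $\pm4$. By the prime ideal theorem, ratios of large split primes approach this point from both sides. This is a contradiction.
\end{proof}

\begin{rem*}
The form $\Theta(F_0|\cT)=-\frac12\Theta(K|\cT)$ lies in $\cV$ and has weight $\ell+3/2$. If $v\geq1$ and $\ell\mid\lambda$, then $h=W$ in \eqref{eq:hW}. So by \eqref{eq:valence}, to test the last condition of Theorem~\ref{thm:main} it is enough to check that $\ell\mid\lambda$ when $v\geq1$, and to examine the exponents up to $\ell^v(6\ell+1)$.
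\end{rem*}

\section{Proofs of Theorems~\ref{thm:size} and \ref{thm:57}}

To study $F_0$ we reduce Borcherds products modulo $\ell$. Such reductions were used to construct congruences for $f(q)$ in \cite{Berg}, and to rule out congruences in \cite{Rolen,Wang}.

Let $\Delta<0$ be a fundamental discriminant with $\Delta\equiv1\pmod{24}$ and $\leg\Delta\ell=-1$. Bruinier and Ono \cite[Theorem 6.1 and \S8.2]{BO} attach a Borcherds product to $f(q)$ and $\Delta$. Its logarithmic derivative, divided by a Gauss sum, is a meromorphic form
\[
\Phi=\sum_{n\geq1}B(n)q^n,\qquad B(n)=\sum_{d\mid n}d\,c_\Delta(d)\leg\Delta{n/d},
\]
of weight $2$ on $\Gamma_0(6)$. Here the $c_\Delta(d)$ are integers, $c_\Delta(d)=0$ if $3\mid d$, and $c_\Delta(d)=\psi(d)A(|\Delta|d^2)$ if $d$ is odd.

The differential $\Phi\,dq/q$ on $X_0(6)$ has simple poles at the Heegner points of discriminant $\Delta$, and no other poles. Up to a common factor which is an $\ell$-adic unit, its residue at the point of a positive definite form $[6a,b,c]$ is $\leg b3$. The curve $X_0(6)$ has genus zero, and the Atkin--Lehner involution $W_2$ preserves $b$ modulo $3$, so $W_2$ fixes $\Phi$. The poles have supersingular reduction, so $\Phi$ reduces to a cusp form mod $\ell$ of weight $\ell+1$.

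From the formula for $B(n)$ and from \eqref{eq:rec} we obtain
\begin{equation}\label{eq:B}
\Phi|U_3=\Phi,\qquad\Phi|U\equiv-\Phi\pmod\ell,\qquad B(n)=[q^{|\Delta|}]\,F|\cH_n\quad\text{if }(n,6)=1.
\end{equation}
The $\cH_n$ satisfy the same relations as the operators $T_n$ in weight $2$. So any polynomial $X$ in the $\cH_p$ also acts in weight $2$, and
\begin{equation}\label{eq:equiv}
[q^n]\,\Phi|X=[q^{|\Delta|}]\,F|X\cH_n\qquad\text{if }(n,6)=1.
\end{equation}

We also need a count of isogenies, which is modelled on the calculations of Gross and Zagier \cite{GZ}. Let $\cO$ be the ring of integers of $\Q(\sqrt\Delta)$. We normalize all CM actions by their effect on tangent spaces, and call a homomorphism between reductions of CM curves \emph{linear} if it commutes with these actions. When the conductors are prime to $\ell$, linear homomorphisms lift to characteristic zero, by the theorems of Lubin--Tate and Serre--Tate.

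\begin{lem}\label{lem:isog}
Suppose that $\ell\nmid n$. Let $\mathcal N(n)$ be the number of non-linear isogenies $\overline E\to\overline{E'}$ of degree $n$, where $E$ and $E'$ range over the curves with CM by $\cO$. Then $\mathcal N(n)\ll_\varepsilon(|\Delta|n)^{1+\varepsilon}/\ell$.
\end{lem}

\begin{proof}
Let $\alpha=(1+\sqrt\Delta)/2$. Given such an isogeny $\beta$, put $\beta_+=\beta\alpha-\bar\alpha\beta$ and $\beta_-=\beta\alpha-\alpha\beta$. Then $\beta_+$ is linear, $\beta_-$ is nonzero and antilinear, and $\beta_+-\beta_-=\sqrt\Delta\,\beta$. Linear and antilinear maps are orthogonal for the degree form, so
\[
\deg\beta_++\deg\beta_-=|\Delta|n.
\]

Since $\alpha\not\equiv\bar\alpha\pmod\ell$, the map $\beta_-$ is inseparable. So $\deg\beta_-=\ell k$ with $1\leq k<|\Delta|n/\ell$. By Deuring's lifting theorem, $\overline E{}^{(\ell)}$ with the conjugate action is the reduction of a curve $E^\dagger$ with CM by $\cO$. The map $\beta_-$ is Frobenius followed by a linear isogeny of degree $k$.

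Thus $\beta_+$ and $\beta_-$ are determined up to sign by $E$ and by ideals $\fa$ and $\mathfrak b$ of norms $|\Delta|n-\ell k$ and $k$. In terms of the action of ideal classes, these satisfy $\fa*E\cong E'\cong\mathfrak b*E^\dagger$. Since $(\mathfrak c*E)^\dagger=\bar{\mathfrak c}*E^\dagger$, the two ideals determine $E$ up to the $2$-torsion of the class group. With $\tau$ the divisor function, we conclude that
\[
\mathcal N(n)\leq4\,\tau(|\Delta|)\sum_{1\leq k<|\Delta|n/\ell}\tau(k)\,\tau(|\Delta|n-\ell k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
(1) Here $v\geq1$, so $\ell\mid\lambda$ by Theorem~\ref{thm:main} and Proposition~\ref{prop:ell}. For $N=24(mn+t)-1$, the class number formula for orders gives $H(N)=\lambda H(N/r^2)$, which is divisible by $\ell$. Also $\lambda$ is the product over $p^e\,\|\,r$ of the positive integers
\[
\sigma(p^e)-\chi(p)\sigma(p^{e-1})<\tfrac32p^e.
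\]
One of them is divisible by $\ell$. Hence $r>2\ell/3$ and $m\geq5\ell r^2>2\ell^3$.

(2) Here $F_0|\cT\equiv0$. If $r=1$, then $\Theta K=0$ by \eqref{eq:K}. So $K=(K|U)^\ell$, which forces $w(K|U)\leq1-\ell/2$. But $K|U$ has leading exponent $-\ell$, contrary to \eqref{eq:valence}. Therefore $r>1$.

Let $\Phi'=\Phi|\cT$. By \eqref{eq:B} and \eqref{eq:equiv}, its coefficients of odd index vanish modulo $\ell$. So the reduction of $\Phi'(z/2)$ has level $3$, and $W_2$ takes the reduction of $\Phi'$ to a nonzero multiple of it. Since $W_2$ fixes $\Phi'$ and $\Phi'$ has no constant term, it follows that $\Phi'\equiv0\pmod\ell$.

The poles of $\Phi'\,dq/q$ are CM points of conductor dividing $r$. A curve $E_1$ of conductor exactly $r$ has a unique isogeny of degree $r$ to a curve $E$ with CM by $\cO$, and none of smaller degree. So $E_1$ carries a pole whose residue is a unit. There are at least $h(\Delta)\varphi(r)$ such curves, where $h(\Delta)$ is the class number.

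As the differential reduces to zero, this pole has the same reduction on $X_0(6)$ as some other pole. Let $E_2$ be the curve of the second pole, and $c\mid r$ its conductor. The resulting isomorphism $\overline{E_1}\to\overline{E_2}$ is not linear, because otherwise it would lift and the two poles would coincide. We obtain a non-linear isogeny
\[
\beta:\overline E\to\overline{E_1}\to\overline{E_2}\to\overline{E'}
\]
of degree $rc$, where $E'$ has CM by $\cO$.

Write $\beta=d\beta'$ with $\beta'$ cyclic. Then $\ker\beta$ has at most $dr/\varphi(r)$ cyclic subgroups of order $r$, and $E_1$ is determined by $E$ and one of these. By Lemma~\ref{lem:isog},
\[
h(\Delta)\varphi(r)\leq\sum_{c\mid r}\ \sum_{d^2\mid rc}\frac{dr}{\varphi(r)}\,\mathcal N(rc/d^2)\ll_\varepsilon\frac{(|\Delta|r^2)^{1+\varepsilon}}\ell.
\]
Siegel's bound $h(\Delta)\gg_\varepsilon|\Delta|^{1/2-\varepsilon}$ now gives
\begin{equation}\label{eq:rDelta}
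r\,|\Delta|^{1/2}\gg_\varepsilon\ell^{1-\varepsilon}.
\end{equation}

It remains to choose $\Delta$. Suppose that $23^3\leq x<\ell$ and that $\leg{-n}\ell=1$ for all positive $n\leq x$ with $n\equiv23\pmod{24}$. Any $n\leq x/23$ prime to $6$ can be moved into this class by a factor at most $23$. So on such $n$ the symbol $\leg n\ell$ agrees with a character modulo $24$. We obtain a non-principal quadratic character modulo $24\ell$ which omits the value $-1$ up to $x/23$.

Burgess's estimate, applied in each class modulo $24$, together with Vinogradov's trick \cite{Bur}, gives $x\ll_\varepsilon\ell^{1/(4\sqrt e)+\varepsilon}$. Taking the squarefree part of the first $n$ with $\leg{-n}\ell=-1$, we find an admissible $\Delta$ satisfying the same bound. Since $8\sqrt e>13$, \eqref{eq:rDelta} gives $r\gg\ell^{12/13}$. Finally, $m\geq\ell r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:57}]
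By Theorem~\ref{thm:main} we may assume \eqref{eq:andersen}. Let $p\nmid6\ell$ be prime.

The reduction of $F|(\cH_p-p-1)|U$ lies in $\cV$ and has weight $\ell/2$. Its exponents are positive and congruent to $-\ell$ modulo $24$. For $\ell\leq7$ we have $24-\ell>3\ell-8$, so it vanishes by \eqref{eq:valence}. Thus $F_v|\cT\equiv\lambda F_v$ for $v\geq1$. With Theorems~\ref{thm:main} and \ref{thm:size}, this settles the case $\ell\mid D$.

Now let $v=0$. Since $X_0(6)$ has genus zero, all forms in $S_2(\Gamma_0(6\ell))$ are new at $\ell$, and they reduce to cusp forms of weight $\ell+1$ on $\Gamma_0(6)$, as in \cite[Th\'eor\`eme 11]{Se1}. Both spaces have dimension $\ell-2$, so $\Phi$ is congruent to a form in $S_2(\Gamma_0(6\ell))$.

The newforms which contribute to this space have levels $15$ and $30$ when $\ell=5$, and levels $14$, $21$ and $42$ when $\ell=7$. There is one of each level. Those of levels $14$ and $15$ have $U_\ell$-eigenvalue $1$, and that of level $42$ has $U_3$-eigenvalue $-1$ \cite{Cre}. By \eqref{eq:B}, only the newform of $E$ contributes to $\Phi$. So $\Phi|T_p\equiv a_E(p)\Phi$ for every admissible $\Delta$.

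Each exponent of $F_0|(\cH_p-a_E(p))$ has the form $|\Delta|k^2$ with $\Delta$ admissible and $(k,6\ell)=1$. So \eqref{eq:equiv} and \eqref{eq:rec} give $F_0|\cH_p\equiv a_E(p)F_0$. Since $F_0=q^{23}+\cdots$ is nonzero modulo $\ell$, the result follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Forms of half-integral weight modulo $\ell$}\label{sec:TW}

In this section we prove Proposition~\ref{prop:nonvan}. Throughout, $12\mid N$, $\ell\nmid N$, and $Q\nmid\ell N$ is prime. Let $G=\sum b(n)q^n$ be a form mod $\ell$ of half-integral weight on $\Gamma_0(N)$ with character. We call $G$ \emph{special at $Q$, with sign $\epsilon$}, if $b(n)=0$ whenever $Q\,\|\,n$ or $\leg nQ=\epsilon$. Part (2) of the first lemma is close to results in \cite{Bru,ABR,Raum}.

\begin{lem}\label{lem:local}
\textup{(1)} A form mod $\ell$ of integral weight on $\Gamma_1(N)$ which is a series in $q^Q$ is constant.

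\textup{(2)} If $b(n)$ vanishes on a primitive class at $Q$, then $G$ is a sum of forms of the same level and character which are special at $Q$.
\end{lem}

\begin{lem}\label{lem:TW}
If $G$ is special at $Q$, then $b(n)=0$ for every $n$ which is generic for $N$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:nonvan}]
By the two lemmas, a form with a nonzero generic coefficient cannot vanish on a primitive class. It follows that the support of $G$ meets infinitely many square classes. Otherwise we could choose $Q$ modulo which all of them are residues.

Suppose that the support of $G$ within a primitive class at $Q$ meets only the square classes $d_1,\dots,d_h$. Choose $n_1$ in the support of $G$ which is generic for $Nd_1\cdots d_h$. Choose a prime $p\nmid\ell NQ$ with $\leg{n_1}p=-1$ and $\leg{d_i}p=1$ for all $i$. The part of $G$ with $\leg np=-1$ has level $Np^2$ and a nonzero generic coefficient, but it vanishes on the primitive class. This is impossible.

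So the part of $G$ on the primitive class meets infinitely many square classes. It is a form of level $NQ^4$, and it has a nonzero coefficient which is generic for that level. We repeat the argument at the remaining primes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $Y=\sum y(n)q^n$ be a form mod $\ell$ on $\Gamma_1(N)$. The group $\Gamma(N)/\Gamma(NQ)=\SL_2(\F_Q)$ acts on the span of the translates of $Y(z/Q)$. The lower triangular subgroup fixes $Y(z/Q)$ in integral weight, and acts on it by the quadratic character in half-integral weight. Up to nonzero scalars, the $Q+1$ translates are
\[
Y\Big(\frac{z+Nj}Q\Big)\quad(j\bmod Q)\qquad\text{and}\qquad(Y|\langle Q\rangle)(Qz).
\]
The first $Q$ of these span the eigenvectors $\sum_{n\equiv a\,(Q)}y(n)q^{n/Q}$ of the unipotent element $z\mapsto z+N$.

(1) Here $Y(z/Q)$ is also fixed by the unipotent element, and so by the whole group. Hence $Y$ is a multiple of $Y|\langle Q\rangle|V_{Q^2}$. Iterating, we see that $Y$ is constant.

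(2) We use two facts about $\SL_2(\F_Q)$ in odd characteristic $\ell\neq Q$ \cite[Chapter 9]{Bon}. First, the module induced from the quadratic character of a Borel subgroup is a sum of two irreducible modules. Each is spanned by one vector fixed by the unipotent group and by the eigenvectors for one square class of $a\neq0$. Second, in the permutation module on $\mathbb P^1(\F_Q)$, the nontrivial characters of the unipotent group all occur in a single composition factor.

Suppose that $b(n)=0$ for $\leg nQ=\epsilon$, and take $Y=G$. Then one of the two summands maps to zero. Its fixed vector gives a linear relation between $G|U_Q$ and $G|V_Q$. The coefficient of $G|U_Q$ is nonzero, because the basis vector corresponding to $G|V_Q$ generates the whole induced module. So $G|U_Q$ is a series in $q^Q$, and $G$ is special.

Suppose instead that $b(Qn)=0$ for $\leg nQ=\epsilon$. The form $G|U_Q$ has level $NQ$, and its character differs from that of $G$ by $\leg{4Q}\cdot$. So $\sum b(Qn)q^{n/Q}$ is fixed by the lower triangular subgroup. By the second fact, $b(n)=0$ for all $Q\,\|\,n$. This series is therefore $G|U_{Q^2}$, and it is fixed by the whole group, so it has level $N$. Subtracting it from $G|T(Q^2)$, we find that
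\[
G'=\sum\leg nQb(n)q^n+c\,G|V_{Q^2}
\]
has level $N$ for some constant $c$. The forms $(G\pm G')/2$ are special.
\end{proof}

To prove Lemma~\ref{lem:TW} we multiply by theta series to reach integral weight, as in \cite{OS,BGS}. We then show that the kernel of $T_Q$ is too large, using the Taylor--Wiles method \cite{TW} in Kisin's form \cite{Kis2}. Manning and Shotton \cite{MS} used that method for a related purpose, to prove Ihara's lemma.

\begin{proof}[Proof of Lemma~\ref{lem:TW}]
Suppose that $G$ is special with sign $\epsilon$, and that $b(n_0)\neq0$ with $n_0$ generic. We may assume that $G$ has weight $k-1/2$ with $k\geq2$.

\emph{Step 1: products with theta series.}
Fix a prime $u\nmid\ell NQn_0$ with $\leg{-u}Q=\epsilon$. For an even function $\phi:\Z\to\overline\F_\ell$ with period $L$ prime to $\ell Q$, put
\[
\theta_\phi=\sum_{x\in\Z}\phi(x)q^{ux^2},\qquad Y_\phi=G\,\theta_\phi.
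\]
A matrix in $\Gamma_0(4uL^2)$ with lower right entry $d$ takes $\theta_\phi$ to $\leg ud\theta_{\phi(d\,\cdot)}$. So $Y_\phi$ has weight $k$ and level $NuL^2$.

If $b(n)\neq0$ and $Q\mid n+ux^2$, then $Q\mid x$ by the choice of $u$, and hence $Q^2\mid n$. So $Y_\phi|T_Q$ is a series in $q^Q$. By Lemma~\ref{lem:local}(1),
\begin{equation}\label{eq:const}
Y_\phi|T_Q\text{ is constant.}
\end{equation}
The operator $T_Q$ multiplies the largest pole order among the translates of a form by $Q$. Therefore $Y_\phi$ is holomorphic.

Taking $\phi=1$, we see that the special forms with the weight, level, character and sign of $G$ form a space of finite dimension $\delta$. The operators $T(p^2)$ with $p\nmid\ell NQ$ act on it by matrices over one finite field $\F_0$. On this space
\[
T(p^2)\,U_{p^2}^{i+1}=U_{p^2}^{i+2}+c_pU_{p^2}^{i}\qquad(i\geq0)
\]
with $c_p\in\F_0^\times$, where operators act on the right. The companion matrix of this recursion lies in the finite group $\GL_{2\delta}(\F_0)$. So there is an $e\geq1$ such that
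\begin{equation}\label{eq:e}
G|U_p^{2e}=G\qquad\text{for all primes }p\nmid\ell NQ.
\end{equation}

\emph{Step 2: a Galois representation with large image.}
Fix a prime $\varpi$ larger than $e$, $\ell+1$, $N$, $Q$, $u$ and $|n_0|$. There are finitely many quadratic fields unramified at all primes not dividing $\ell Nu$. Since $n_0$ is generic, $\Q(\sqrt{-un_0})$ is not among them. For each of these fields choose a different prime $p\equiv1\pmod\varpi$ which is inert in it and split in $\Q(\sqrt{-un_0})$. By the Chebotarev theorem we can also arrange that $Q$ is a $\varpi$th power modulo all but exactly one of these primes. Let $P_0$ be their product. For $p\mid P_0$ let $\xi_p$ be a character modulo $p$ of order $\varpi$, and put $\xi=\prod\xi_p$.

Choose an odd $x_0>0$ with $P_0\mid n_0+ux_0^2$. Let $\phi$ be $\xi$ times the indicator function of $x\equiv\pm x_0\pmod{2^a}$. For large $a$, the coefficient of $Y_\phi$ at $n_0+ux_0^2$ is $2\xi(x_0)b(n_0)\neq0$. Expanding the indicator function in characters, we may instead take $\phi$ to be $\xi$ times an even character modulo $2^a$, and still have $Y_\phi|U_{P_0}\neq0$. Fix this $\phi$, and put $Y=Y_\phi$ and $N'=4^aNuP_0^2$. The form $Y$ has level $N'$ and a nontrivial character, so $Y|T_Q=0$ by \eqref{eq:const}.

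Let $\fm$ be a system of Hecke eigenvalues away from $\ell N'$ which occurs in $Y|U_{P_0}$, and let $\bar\rho$ be its semisimple Galois representation. Then the component $Y_\fm$ is nonzero and $\operatorname{tr}\bar\rho(\Frob_Q)=0$. The form $Y|U_{P_0}$ has level $N'/P_0$. By local-global compatibility, inertia at each $p\mid P_0$ therefore acts in $\bar\rho$ by $1\oplus\xi_p$.

If $\bar\rho$ were reducible, the ratio of its two characters would be $\prod\xi_p^{\pm1}$ times a character of order prime to $\varpi$. Its value at $Q$ would have order divisible by $\varpi$, whereas it equals $-1$.

If $\bar\rho$ were induced from a quadratic field, that field would be unramified outside $\ell Nu$, since $\varpi$ is odd. So some $p\mid P_0$ would be inert in it, and Frobenius at $p$ would exchange the two eigenlines of inertia. But it centralizes the image of inertia, because $p\equiv1\pmod\varpi$.

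The projective image of $\bar\rho$ has an element of order $\varpi>\ell+1$. By Dickson's classification, the commutator subgroup of the image is conjugate to $\SL_2(\F_1)$ for a finite field $\F_1\neq\F_\ell$. It contains an element $\gamma$ of order $\varpi$. The eigenvalues $\alpha^{\pm1}$ of $\gamma$ are distinct and satisfy $\alpha^{2e}\neq1$.

Enlarge $\F_0$ so that everything chosen so far is defined over it. Let $\cO$ now denote the ring of Witt vectors of $\F_0$.

\emph{Step 3: Taylor--Wiles primes.}
Let $S$ be the set of primes dividing $\ell N'Q$. Fix an integer $g\geq1$ with $g\geq\dim H^1(G_{\Q,S},\ad^0\bar\rho(1))$. We claim that for each $n\geq1$ there is a set $\Sigma$ of $g$ primes $p\notin S$ with the following properties: each $p$ is $1$ modulo $\ell^nN'$, each $\bar\rho(\Frob_p)$ is conjugate to $\gamma$, and no nonzero class in this cohomology group is trivial at every $p\in\Sigma$.

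Let $\Omega$ be the field cut out by $\bar\rho$ and the $\ell^nN'$th roots of unity. Its Galois group has the normal subgroup $\SL_2(\F_1)$, for which $H^0$ and $H^1$ of $\ad^0$ vanish \cite[Lemma 2.48]{DDT}. So a cocycle $c$ representing a nonzero class is nonzero on $G_\Omega$, and $c(G_\Omega)$ spans $\ad^0\bar\rho(1)$ by irreducibility. Hence some lift $\tilde\gamma\in G_\Q$ of $\gamma$ has $c(\tilde\gamma)$ outside the proper subspace $(\gamma-1)\ad^0\bar\rho(1)$. The Chebotarev theorem gives infinitely many suitable primes at which $c$ is nontrivial. The claim follows by induction on the dimension.

\emph{Step 4: a free module in the kernel of $T_Q$.}
Let $P=\prod_{p\in\Sigma}p$. Let $\Lambda=\prod\Lambda_p$ be the largest quotient of $(\Z/P\Z)^\times$ of $\ell$-power order, and let $\Gamma$ be the kernel of $\Gamma_1(N')\cap\Gamma_0(P)\to\Lambda$. Let $W$ be the kernel of $T_Q$ on $S_k(\Gamma,\F_0)_\fm$. The group $\Lambda$ acts on $W$ by diamond operators.

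The invariants $W^\Lambda$ lie in $S_k(\Gamma_1(N')\cap\Gamma_0(P),\F_0)_\fm$. No form which is new at a prime $p\in\Sigma$ contributes to this space, since its Frobenius eigenvalues would have ratio $p^{\pm1}\equiv1$. Therefore
\begin{equation}\label{eq:C}
\dim W^\Lambda\leq C:=2^g\dim S_k(\Gamma_1(N')).
\end{equation}

For $p\in\Sigma$ let $\phi_p$ be the indicator function of the integers $p^iy$ such that $0\leq i<e$, $p\nmid y$, and $y$ is trivial in $\Lambda_p$. With $\phi'=\phi\prod\phi_p$, the form $Y'=Y_{\phi'}|U_P^{2e}$ is holomorphic on $\Gamma$. Since $\bar\rho$ is irreducible, \eqref{eq:const} shows that $Y'_\fm\in W$.

Summing over $\Lambda$ replaces each $\phi_p$ by the indicator function of $p^e\nmid x$. Using $\phi(p)=1$ and \eqref{eq:e}, we get
\[
\sum_{a\in\Lambda}Y'|\langle a\rangle
=\sum_{d\mid P}\mu(d)\big(G\cdot\theta_\phi|V_d^{2e}\big)\big|U_P^{2e}
=Y\Big|\prod_{p\in\Sigma}\big(U_p^{2e}-1\big).
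\]
On the oldforms coming from $S_k(\Gamma_1(N'),\F_0)_\fm$, the eigenvalues of $U_p$ are $\alpha^{\pm1}$. So $U_p^{2e}-1$ is invertible there, and the $\fm$-component of the right side is nonzero. The sum of the elements of $\Lambda$ spans the unique minimal ideal of $\F_0[\Lambda]$. Hence $Y'_\fm$ generates a free $\F_0[\Lambda]$-submodule of $W$.

\emph{Step 5: comparison of dimensions.}
Let $\mathbb T$ be the Hecke algebra away from $\ell N'P$ acting on $S_k(\Gamma,\cO)_\fm$. It is reduced and flat over $\cO$, and $\bar\rho$ lifts to a representation over $\mathbb T$. Twist this lift by the inverse square root of the $\ell$-power order part of the diamond character, and call the result $\rho$.

The determinant of $\rho$ is independent of $n$. The specializations of $\rho$ are crystalline at $\ell$ with Hodge--Tate weights $0$ and $k-1$. At $Q$ it is unramified, and $\operatorname{tr}\rho(\Frob_Q)$ is a unit times $T_Q$. The traces of inertia at $p\in\Sigma$ are the elements $\langle a\rangle+\langle a\rangle^{-1}$ with $a\in\Lambda_p$.

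We use the following standard facts; see \cite[\S3.2]{Kis2} and \cite[\S3 and \S5]{Gee}. Let $R$ be the universal ring for deformations of $\bar\rho$ with this determinant which are unramified outside $S\cup\Sigma$. For $p\in S$ let $R_p$ be the local lifting ring with this determinant.
\begin{itemize}
\item The ring of deformations framed at $S$ is $R[[y_1,\dots,y_{4|S|-1}]]$. Since $\bar\rho$ is odd and the dual Selmer group vanishes by Step 3, this ring is topologically generated over $\widehat\bigotimes_{p\in S}R_p$ by $|S|+g-2$ elements.
\item For $p\neq\ell$, the reduced $\ell$-torsion-free quotient of $R_p$ has relative dimension $3$ over $\cO$.
\item The crystalline quotient of $R_\ell$ with weights $0$ and $k-1$ has relative dimension $4$ over $\cO$ \cite[Theorem 3.3.8]{Kis1}.
\end{itemize}

Let $M=W^\vee[[y_1,\dots,y_{4|S|-1}]]$, where $W^\vee$ is the dual space. The framed ring acts on $M$ through $\mathbb T[[y_1,\dots,y_{4|S|-1}]]$, so the local rings act through the quotients just listed. Moreover $\ell$ and $T_Q$ kill $M$. So $R_Q$ acts through the ring of unramified lifts in characteristic $\ell$ whose Frobenius has trace zero, and this ring has dimension $2$.

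Put $d=4|S|+g-1$. We conclude that the image of the framed ring in $\operatorname{End}(M)$ is a quotient of a complete local Noetherian $\F_0$-algebra $(R_\infty,\mathfrak n)$ which does not depend on $n$, with
\[
\dim R_\infty\leq3(|S|-2)+4+2+(|S|+g-2)=d-1.
\]

Let $\fa$ be the maximal ideal of $\mathcal A=\F_0[\Lambda][[y_1,\dots,y_{4|S|-1}]]$. By \eqref{eq:C} we have $\dim M/\fa M\leq C$. Hence $\mathfrak n^CM\subseteq\fa M$, and $M$ has at most $C$ generators over $\mathcal A$. A generator of each $\Lambda_p$ satisfies a monic quadratic equation over the image of $R$. So $M$ has at most $2^gC$ generators over $R_\infty$.

By Step 4, $M$ surjects onto $\mathcal A$. For $j\leq\ell^n$, the ring $\mathcal A/\fa^j$ is the polynomial ring in $d$ variables truncated in degree $j$. Therefore
\[
\binom{j+d-1}{d}\leq\dim M/\fa^jM\leq\dim M/\mathfrak n^{Cj}M\leq2^gC\dim_{\F_0}R_\infty/\mathfrak n^{Cj}\ll j^{d-1},
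\]
with a constant independent of $n$. Taking $j=\ell^n$ and letting $n\to\infty$ gives a contradiction.
\end{proof}

\end{document}
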